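\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\pt}{\partial_\theta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp dimension reduction in a toroidal trap]{The sharp rate and time scale of dimension reduction for the nonlinear Schr\"odinger equation with a toroidal trap}
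\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 3D cubic nonlinear Schr\"odinger equation (NLS) in a toroidal trap of strength $\omega$. Hong and Jin showed that the angular profiles of solutions with bounded energy converge weakly to solutions of the 1D periodic NLS. Under the same hypotheses, we prove strong convergence at the optimal rate $\omega^{-1/2}$, and we determine how long it lasts (Theorems \ref{upper} and \ref{lower}). In the defocusing case, and in the focusing case with mass below $2\pi^2$, the approximation holds for $t=o(\sqrt\omega)$ and can fail at $t\sim\sqrt\omega$. For the harmonic ring, the worst error up to time $T\geq1$ is then comparable to $\min\{1,\sqrt{T/\omega}+T^2/\omega\}$. For focusing masses above $2\pi^2$ the time scale drops to $\log\omega$, although the longer one persists for an open dense set of profiles.
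\end{abstract}

\maketitle

\section{Introduction}

\subsection{Condensates on a ring}
A Bose--Einstein condensate held in a thin ring is expected to move like a one-dimensional periodic wave. Hong and Jin \cite{HJ} derived this picture from the 3D Gross--Pitaevskii equation. Their limit is a weak one, on bounded time intervals and without a rate. This paper asks how accurate the 1D model is, and for how long.

Reduction to a flat subspace by a harmonic potential was studied in \cite{BMSW,BCM}. The closest quantitative result for a curve is due to M\'ehats and Raymond \cite{MR}, for planar waveguides of width $\ep$ and variable curvature. They obtain an error $O(\sqrt\ep)$ for data of bounded energy, and $O(\ep)$ for data bounded in the graph norm of the Hamiltonian. In the present model the width corresponds to $\ep=\omega^{-1/2}$.

\subsection{Model description}
We keep the setting of \cite{HJ}. Let $\omega\gg1$, and let $U_\omega$ be a smooth function on $[-\sqrt\omega,\infty)$ such that, uniformly in $\omega$,
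$$\textbf{(H1)}\ \ |U_\omega(s)-s^2|\lesssim\omega^{-1/2}s^2\ \text{ for }|s|\leq\sqrt\omega,\qquad \textbf{(H2)}\ \ U_\omega(s)\sim s^2\ \text{ for }s\geq-\sqrt\omega.$$
The \emph{harmonic ring} is the case $U_\omega(s)=s^2$. For $(y,z)\in\R^2\times\R$, let $\theta$ be the polar angle of $y$. Put $H_\omega=-\Delta+U_\omega(|y|-\sqrt\omega)+z^2$ and $H_\omega^\perp=H_\omega+|y|^{-2}\pt^2$, and let $\Lambda_\omega$ be the lowest eigenvalue of $H_\omega$. After rescaling, the condensate obeys
\begin{equation}\label{NLS}
i\partial_tu_\omega=\omega(H_\omega-\Lambda_\omega)u_\omega+\kappa\sqrt\omega\,|u_\omega|^2u_\omega,\qquad\kappa=\pm1,
\end{equation}
in the space $\Sigma=\{u\in H^1(\R^3):|x|u\in L^2\}$. The flow conserves the mass $\|u\|_{L^2}^2$ and the energy
$$E_\omega[u]=\tfrac\omega2\langle(H_\omega-\Lambda_\omega)u,u\rangle+\tfrac{\kappa\sqrt\omega}4\|u\|_{L^4}^4.$$

Fix $m,E>0$. We call a solution \emph{admissible} if its initial datum has mass at most $m$, has energy at most $E$, and, when $\kappa=-1$, satisfies
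$$\textbf{(H3)}\quad\langle(H_\omega^\perp-\Lambda_\omega)u_{\omega,0},u_{\omega,0}\rangle\leq\delta\omega,$$
where $\delta=\delta(m,E)>0$ is the small constant of \cite{HJ}. By \cite[Propositions 6.1 and 6.2]{HJ}, admissible solutions are global and satisfy\footnote{The mass equals $m$ in \cite{HJ}, but only the upper bound is used in the proofs.}
\begin{equation}\label{apriori}
\sup_{t\geq0}\,\langle(H_\omega-\Lambda_\omega)u_\omega(t),u_\omega(t)\rangle\lesssim\omega^{-1}.
\end{equation}

The \emph{angular profile} $v_{\omega,\parallel}(t,\theta)$ is the component of $u_\omega$ along the transverse ground state; see \eqref{decomp}. With $\Phi_0(s,z)=\pi^{-1/2}e^{-(s^2+z^2)/2}$, Theorem 1.4 of \cite{HJ} states that
\begin{equation}\label{HJbound}
\sup_{t\geq0}\big\|u_\omega(t)-v_{\omega,\parallel}(t,\theta)\,\omega^{-1/4}\Phi_0(|y|-\sqrt\omega,z)\big\|_{L^2(\R^3)}\lesssim\omega^{-1/2},
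\end{equation}
and that a subsequence of $v_{\omega,\parallel}$ converges weak-$*$ in $L^\infty([0,T];H^1(\Sp))$ to a solution of
\begin{equation}\label{1D}
i\partial_tw=-\pt^2w+\tfrac{\kappa}{2\pi}|w|^2w.
\end{equation}
The obstacle to strong convergence named in \cite[Remark 6.4]{HJ} is that no conservation law controls two angular derivatives.

\subsection{Main results}
Let $S_t$ be the flow of \eqref{1D} on $H^1(\Sp)$. It conserves the mass and the energy $E_\infty[w]=\frac12\|\pt w\|_{L^2}^2+\frac\kappa{8\pi}\|w\|_{L^4}^4$. We measure the error by
$$e_\omega(t)=\|v_{\omega,\parallel}(t)-S_tv_{\omega,\parallel}(0)\|_{L^2(\Sp)}.$$
By \eqref{HJbound}, an upper bound for $e_\omega$ also bounds the full 3D error, up to $O(\omega^{-1/2})$. Let $g_\omega=\frac1{2\pi}+O(\omega^{-1/2})$ be the integral of the fourth power of the transverse ground state, defined in \eqref{constants}.

\begin{theorem}[Strong dimension reduction]\label{upper}
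Assume \textbf{\textup{(H1)}} and \textbf{\textup{(H2)}}. There is $C>0$ such that the following hold for all large $\omega$, all admissible solutions and all $t\geq0$.
\begin{enumerate}[$(i)$]
\item (Rate) $e_\omega(t)\leq Ce^{Ct}\omega^{-1/2}$.
\item (Long times) If $\kappa=1$, or if $\kappa=-1$ and $m<2\pi^2$, then
\begin{equation}\label{main}
e_\omega(t)\leq C\Big(\sqrt{\frac{1+t}\omega}+\frac{t^2}\omega+\Big|g_\omega-\frac1{2\pi}\Big|\,t\Big).
\end{equation}
In particular, $e_\omega(t)\lesssim(1+t)\,\omega^{-1/2}$.
\item (Generic profiles of any mass) Let $\kappa=-1$. For every $w_*$ in an open dense subset of $H^1(\Sp)$ there is $c_*>0$ such that \eqref{main} holds whenever $\|v_{\omega,\parallel}(0)-w_*\|_{L^2}\leq c_*$. Here $C$ and the threshold for $\omega$ also depend on $w_*$.
\item (Energy norm) If $v_{\omega,\parallel}(0)\to w_0$ in $L^2$ and $E_\omega[u_{\omega,0}]\to E_\infty[w_0]$, then $v_{\omega,\parallel}\to S_tw_0$ in $C([0,T];H^1(\Sp))$ for every $T>0$.
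\end{enumerate}
\end{theorem}

The second theorem shows that the rate, both time scales and the mass $2\pi^2$ are optimal. Let $\mathfrak e_\omega(T)$ be the supremum of $e_\omega(t)$ over $0\leq t\leq T$ and over all admissible solutions.

\begin{theorem}[Optimality]\label{lower}
Assume \textbf{\textup{(H1)}} and \textbf{\textup{(H2)}}. There are $c,C>0$ such that the following hold for all large $\omega$ and all $T\geq1$.
\begin{enumerate}[$(i)$]
\item For both signs and all $m,E>0$, we have $\mathfrak e_\omega(T)\geq c\min\{1,\omega^{-1/2}+T^2/\omega\}$. Moreover, there is an admissible solution such that
$$\inf_{w_0\in H^1}\ \sup_{0\leq t\leq\sqrt\omega}\|v_{\omega,\parallel}(t)-S_tw_0\|_{L^2}\geq c.$$
\item For the harmonic ring, if $\kappa=1$ or $m<2\pi^2$, then
$$\boxed{\ \mathfrak e_\omega(T)\sim\min\Big\{1,\sqrt{\frac T\omega}+\frac{T^2}\omega\Big\}.\ }$$
\item If $\kappa=-1$ and $m>2\pi^2$, then $\mathfrak e_\omega(C\log\omega)\geq c$.
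\end{enumerate}
\end{theorem}

\begin{remark}
The value $2\pi^2$ is the mass at which plane waves of the focusing equation \eqref{1D} become unstable. For $\kappa=-1$ and $m=2\pi^2$ exactly, parts $(i)$, $(iii)$ and $(iv)$ of Theorem \ref{upper} apply, but we do not determine the worst-case time scale.
\end{remark}

\subsection{Ideas of the proofs and outline}
Section \ref{s2} fixes coordinates and constructs transverse correctors. In Section \ref{s3} we measure the error in $H^{-1}(\Sp)$, where the energy suffices to control the terms with two angular derivatives. A normal form shows that the error per unit time is only $O(\omega^{-1})$ in this norm, and interpolation gives the rate. The normal form also produces a quintic correction, which is known in the physics literature \cite{Mur}.

Section \ref{s4} proves that the linearized flow of \eqref{1D} grows at most linearly. Bounds of this kind can be obtained from Birkhoff coordinates. These exist globally for $\kappa=1$ \cite{GK}; for $\kappa=-1$ they are known near zero \cite{KLTZ} and near potentials with simple spectrum \cite{KT}. They were recently applied to long-time errors of lattice and splitting approximations in \cite{Choi,FW}. We need uniform bounds for all focusing masses below $2\pi^2$, and we argue directly with squared Zakharov--Shabat eigenfunctions, a classical tool \cite{Kaup}. The threshold comes from Fenchel's theorem, through the known correspondence between potentials and space curves \cite{GS}.

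Section \ref{s5} completes the proof of Theorem \ref{upper}, and Section \ref{s6} proves Theorem \ref{lower}. The breakdown at $t\sim\sqrt\omega$ is driven by a four-mode resonance of the quintic term, of the type studied by Gr\'ebert and Thomann \cite{GT}.

\subsection{Notation}
Implicit constants are independent of $\omega$, of $t$ and of the admissible solution. The spaces $L^2$ and $H^k$ without a domain are taken on $\Sp$, and $h^k$ is the corresponding sequence space. We write $P_N$ for the projection onto the frequencies $|n|\leq N$, and $\cD=i\partial_t+\pt^2$. The symbol $O_X(a)$ denotes a term of norm $\lesssim a$ in $X$, and $O(\ep^\infty)$ means $O(\ep^k)$ for every $k$.

We often use $L^1\subset H^{-1}$ and $\|fg\|_{H^k}\lesssim\|f\|_{H^1}\|g\|_{H^k}$ for $k=-1,0,1$. Orbits of $S_t$ starting in a bounded subset of $H^1$ stay in a bounded subset. By Gronwall's lemma, $S_t$ is therefore Lipschitz on such sets in each of these three norms, with constant $Ce^{C|t|}$. The linearized flow obeys the same bound.

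\section{Reformulation of the problem}\label{s2}

\subsection{The transverse ground state}
Put $\ep=\omega^{-1/2}$, $s=|y|-\sqrt\omega$, $\sigma=1+\ep s$ and $v(t,s,z,\theta)=\omega^{1/4}u_\omega(t,y,z)$. We write $\|\cdot\|$ for the norm of $L^2(\sigma\,dsdzd\theta)$, or of $L^2(\sigma\,dsdz)$ for functions independent of $\theta$. We also write $(f,h)=\iint fh\,\sigma\,dsdz$. Equation \eqref{NLS} becomes
\begin{equation}\label{veq}
\cD v=\ep^{-2}\cA v-\ep\tau\pt^2v+\kappa|v|^2v,
\end{equation}
where
$$\cA=-\sigma^{-1}\partial_s\sigma\partial_s-\partial_z^2+U_\omega+z^2-\Lambda_\omega,\qquad\tau=\ep^{-1}(\sigma^{-2}-1)=-s(1+\sigma)\sigma^{-2}.$$
The bound \eqref{apriori} reads $\ep^{-1}\|\cA^{1/2}v\|+\|\sigma^{-1}\pt v\|\lesssim1$.

We use the following facts from \cite[Proposition 3.2 and Corollary 3.3]{HJ}. We have $\Lambda_\omega=2+O(\ep)$. The kernel of $\cA$ is spanned by a positive normalized function $\Phi_\omega=\phi_\omega(s)\pi^{-1/4}e^{-z^2/2}$, and $\cA\geq1$ on its orthogonal complement. Finally, $\Phi_\omega+|\nabla\Phi_\omega|\lesssim e^{-c(s^2+z^2)}$ and $\|\langle s\rangle(\Phi_\omega-\Phi_0)\|_{L^2(dsdz)}\lesssim\ep$.

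Let $\chi_\omega=\chi(s+\sqrt\omega)$, where $0\leq\chi\leq1$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. As in \cite{HJ}, set
\begin{equation}\label{decomp}
\Psi=\frac{\chi_\omega\Phi_\omega}{\|\chi_\omega\Phi_\omega\|},\qquad p=v_{\omega,\parallel}=(v,\Psi),\qquad r=v-p\Psi.
\end{equation}
Then $\|\Psi-\Phi_\omega\|+\|\cA\Psi\|=O(\ep^\infty)$.

\subsection{Correctors}
Call a family of real functions $f=f_\omega(s,z)$ \emph{localized} if $f=0$ for $s<1-\sqrt\omega$ and $\|\langle s\rangle^kf\|\lesssim_k1$ for all $k$. On the support of such a function, $\sigma+\sigma^{-1}\lesssim\langle s\rangle$. Hence $\sigma^{\pm1}f$ and $\tau f$ are localized too.

\begin{lemma}[Correctors]\label{corrector}
For every localized $f$ there is a localized $h$ in the domain of $\cA$ such that $(h,\Psi)=0$ and
$$\|\cA h-f+(f,\Psi)\Psi\|=O(\ep^\infty).$$
Moreover, $(f,h)=\|\cA^{-1/2}f^\perp\|^2+O(\ep^\infty)$, where $f^\perp=f-(f,\Phi_\omega)\Phi_\omega$.
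\end{lemma}

\begin{proof}
Let $h_0=\cA^{-1}f^\perp$, so that $\|h_0\|\lesssim1$. For $\zeta=\min\{\langle s\rangle,L\}^k$ we have
$$\|\cA^{1/2}(\zeta h_0)\|^2=(\zeta f^\perp,\zeta h_0)+\|\zeta'h_0\|^2.$$
By \textbf{(H2)}, it follows that $\|\nabla(\zeta h_0)\|+\|s\zeta h_0\|\lesssim\|\zeta f^\perp\|+\|\zeta h_0\|+\|\zeta'h_0\|$. Letting $L\to\infty$ and inducting on $k$, we bound $\|\langle s\rangle^kh_0\|+\|\langle s\rangle^k\nabla h_0\|$ for every $k$. The commutator $[\cA,\chi_\omega]$ is of first order, and its coefficients are bounded and supported in $s\leq2-\sqrt\omega$. So $h=\chi_\omega h_0-(\chi_\omega h_0,\Psi)\Psi$ has the stated properties.
\end{proof}

Let $h_1,h_2$ be the correctors of $f_1=\tau\Psi$ and $f_2=\Psi^3$. Define
\begin{equation}\label{constants}
g=g_\omega=(f_2,\Psi),\qquad\alpha=\ep^{-1}(f_1,\Psi),\qquad\beta=(f_2,h_2),\qquad\gamma=(f_1,h_1).
\end{equation}

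\begin{lemma}\label{const}
We have $g=\frac1{2\pi}+O(\ep)$, $|\alpha|\lesssim1$ and $\beta\sim\gamma\sim1$. For the harmonic ring, $g=\frac1{2\pi}+O(\ep^2)$ and $\alpha=\frac32+O(\ep)$.
\end{lemma}

\begin{proof}
The first two claims follow from $\Psi=\Phi_0+O(\ep)$, since $\tau\sigma=-2s+\ep s^2/\sigma$ and $\Phi_0$ is even in $s$. Next, $\|f_j^\perp\|^2\leq\|\cA^{-1/2}f_j^\perp\|\|\cA^{1/2}f_j\|$ and $\|\cA^{1/2}f_j\|\lesssim1$. The limits $-2s\Phi_0$ and $\Phi_0^3$ of $f_1$ and $f_2$ are not multiples of $\Phi_0$, so $\|f_j^\perp\|\gtrsim1$. This gives $\beta\sim\gamma\sim1$.

For the harmonic ring, $\psi=\chi_\omega\sigma^{-1/2}\Phi_0$ satisfies $(\cA+\Lambda_\omega-2)\psi=-\frac{\ep^2}{4\sigma^2}\psi+O(\ep^\infty)$. The spectral gap gives $\|\psi-\Psi\|\lesssim\ep^2$. It remains to insert $\psi$ in \eqref{constants} and to use $\tau=-2s+3\ep s^2+O(\ep^2\langle s\rangle^6)$ on its support.
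\end{proof}

\subsection{Bounds on the remainder}
Define
$$d(t)=\ep+\ep^{-1}\|\cA^{1/2}v\|+\|\sigma^{-1}\pt r\|+\|(1-P_{\ep^{-1/2}})p\|_{H^1}.$$
For localized $f$, the Cauchy--Schwarz inequality gives $\|(v,f)\|_{H^1}\lesssim1$. In particular $\|p\|_{H^1}\lesssim1$ and $d\lesssim1$. By the spectral gap, $\|r\|+\|\nabla_{(s,z)}r\|\lesssim\ep d$; see \cite[Lemma 4.4]{HJ}. The Sobolev inequality on $\R^3$ takes the form $\|r\|_{L^6(\sigma)}\lesssim\ep^{-1/3}(\|\nabla_{(s,z)}r\|+\ep\|\sigma^{-1}\pt r\|)$. Therefore, for localized $f$,
\begin{equation}\label{rbounds}
\begin{gathered}
\|r\|\lesssim\ep d,\qquad\|r\|_{L^6(\sigma)}^3\lesssim\ep^2d,\qquad\|(r,f)\|_{H^1}\lesssim d,\\
(|v|^2v,f)=(f_2,f)|p|^2p+O_{L^2}(\ep).
\end{gathered}
\end{equation}

\begin{lemma}[Energy splitting]\label{energy}
Consider admissible solutions with $\omega_j\to\infty$, and times $t_j\geq0$. If $p(t_j)\to w$ in $L^2$ and $E_{\omega_j}[u_{\omega_j}]\to E_\infty[w]$, then $p(t_j)\to w$ in $H^1$ and $d(t_j)\to0$.
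\end{lemma}

\begin{proof}
Expand the energy using $v=p\Psi+r$. The mixed term of $\|\sigma^{-1}\pt v\|^2$ is $2\ep\re\int\pt\bar p\,\pt(r,f_1)=O(\ep)$. Together with \eqref{rbounds} and Lemma \ref{const}, this gives
$$E_\omega[u_\omega]=E_\infty[p]+\tfrac1{2\ep^2}\|\cA^{1/2}v\|^2+\tfrac12\|\sigma^{-1}\pt r\|^2+O(\ep).$$
Since $p(t_j)\rightharpoonup w$ in $H^1$, we also have $E_\infty[p(t_j)]=E_\infty[w]+\frac12\|\pt(p(t_j)-w)\|_{L^2}^2+o(1)$. All three nonnegative terms must tend to zero.
\end{proof}

\section{The effective equation to second order}\label{s3}

\begin{proposition}[Normal form]\label{nf}
For every admissible solution there is a function $\tilde p$, of class $C^1$ in $t$ and with $\tilde p=P_{1/\ep}\tilde p$, such that
$$\|\tilde p-p\|_{H^{-1}}\lesssim\ep^2d,\qquad\|\tilde p-p\|_{H^1}\lesssim d,$$
and
\begin{equation}\label{eff}
i\partial_t\tilde p=-(1+\alpha\ep^2)\pt^2\tilde p+\kappa g|\tilde p|^2\tilde p-3\beta\ep^2|\tilde p|^4\tilde p+O_{H^{-1}}(\ep^2d).
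\end{equation}
\end{proposition}

\begin{proof}
Let $\psi$ be localized and in the domain of $\cA$. Testing \eqref{veq}, we see that $(v,\psi)\in C_tH^1\cap C_t^1H^{-1}$ and
\begin{equation}\label{tested}
\cD(v,\psi)=\ep^{-2}(v,\cA\psi)-\ep\pt^2(v,\tau\psi)+\kappa(|v|^2v,\psi).
\end{equation}
Put $P=P_{1/\ep}$, $\rho_j=(r,f_j)$ and $\eta_j=(v,h_j)=(r,h_j)$. In this proof, $\equiv$ denotes equality up to $O_{H^{-1}}(\ep^2d)$.

Take $\psi=\Psi$. By \eqref{rbounds}, the terms that are quadratic or cubic in $r$ are $O_{L^1}(\ep^2d)$. Hence
\begin{equation}\label{peq}
\cD p\equiv\kappa g|p|^2p-\alpha\ep^2\pt^2p-\ep\pt^2\rho_1+\kappa(2|p|^2\rho_2+p^2\bar\rho_2).
\end{equation}
In particular, $\|\partial_tp\|_{H^{-1}}\lesssim1$. Taking $\psi=h_j$ instead, we obtain
\begin{equation}\label{rho}
\rho_j=\ep^2\cD\eta_j+\ep^3\pt^2(v,\tau h_j)-\kappa\ep^2(|v|^2v,h_j)+O_{L^2}(\ep^\infty).
\end{equation}

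Apply $\ep\pt^2P$ to \eqref{rho} with $j=1$. We have $(v,\tau h_1)=\gamma P_{\ep^{-1/2}}p+O_{H^1}(d)$, so that $\ep^4\pt^4P(v,\tau h_1)\equiv0$. By \eqref{rbounds}, $\|P(|v|^2v,h_1)\|_{H^1}\lesssim1$. Thus
$$\ep\pt^2P\rho_1\equiv\cD(\ep^3\pt^2P\eta_1).$$

For $j=2$, \eqref{rho} and \eqref{rbounds} give $\rho_2\equiv i\ep^2\partial_t\eta_2-\kappa\beta\ep^2|p|^2p$. Put $\eta=2|p|^2\eta_2-p^2\bar\eta_2$. Since $\|\eta_2\|_{H^1}\lesssim d$ and $\|\partial_tp\|_{H^{-1}}\lesssim1$, the product rule yields
$$\kappa(2|p|^2\rho_2+p^2\bar\rho_2)\equiv\cD(\kappa\ep^2\eta)-3\beta\ep^2|p|^4p.$$

Now define $\tilde p=P(p+\ep^3\pt^2\eta_1-\kappa\ep^2\eta)$. The bounds on $\tilde p-p$ follow from \eqref{rbounds} and $\|(1-P)f\|_{H^{-1}}\leq\ep^2\|(1-P)f\|_{H^1}$. From \eqref{peq} we get
$$\cD\tilde p\equiv P\big(\kappa g|p|^2p-\alpha\ep^2\pt^2p-3\beta\ep^2|p|^4p\big).$$
The cube of $P_{\ep^{-1/2}}p$ has frequencies below $1/\ep$, so $\|(1-P)p\|_{H^1}+\|(1-P)(|p|^2p)\|_{H^1}\lesssim d$. We may therefore drop $P$. The bounds on $\tilde p-p$ then allow us to replace $p$ by $\tilde p$.
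\end{proof}

Put $\ell=\sqrt{2\pi g}=1+O(\ep)$. Then $\ell\tilde p$ solves \eqref{1D} up to $O_{H^{-1}}(\ep^2)$. Duhamel's formula and Gronwall's lemma in $H^{-1}$ give the first estimate below. Interpolation with the $H^1$ bounds gives the second.

\begin{corollary}\label{step}
For $t\geq t_0\geq0$, the difference $\ell p(t)-S_{t-t_0}(\ell p(t_0))$ is $O(\ep^2e^{C(t-t_0)})$ in $H^{-1}$ and $O(\ep e^{C(t-t_0)})$ in $L^2$.
\end{corollary}

\section{Linear growth for the linearized 1D flow}\label{s4}

Throughout this section $q=w/\sqrt{4\pi}$, and a prime denotes $\pt$. Equation \eqref{1D} becomes $\cD q=2\kappa|q|^2q$, and its linearization is
\begin{equation}\label{lin}
\cD\zeta=2\kappa(2|q|^2\zeta+q^2\bar\zeta).
\end{equation}
The form $\im\int\zeta_1\bar\zeta_2$ is constant for any two solutions of \eqref{lin}.

\subsection{The Zakharov--Shabat system}
Let $\mathfrak g$ be the real Lie algebra of matrices
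$$\sX(a,b)=\begin{pmatrix}-ia&b\\\kappa\bar b&ia\end{pmatrix},\qquad a\in\R,\ b\in\mathbb C.$$
It carries the invariant form $W\cdot\tilde W=\frac\kappa2\operatorname{tr}(W\tilde W)=\re(b\bar{\tilde b})-\kappa a\tilde a$, which we extend bilinearly to complex matrices. Put $\se=\sX(1,0)$, $Q=\sX(0,q)$ and $A_\lambda=\lambda\se+Q$.

Let $F(\theta,\lambda)$ solve $F'=A_\lambda F$ with $F(0)=I$. Decompose the monodromy as
$$\sM(\theta,\lambda)=F(\theta+2\pi)F(\theta)^{-1}=\Delta(\lambda)I+\sM_0(\theta,\lambda),\qquad\operatorname{tr}\sM_0=0.$$
For real $\lambda$, $\Delta$ is real and $\sM_0\in\mathfrak g$. A dot denotes $\partial_\lambda$. With $\Xi(\lambda)=\int_0^{2\pi}F^{-1}\se F\,d\theta$, we have $\dot\sM=\sM\Xi$ at $\theta=0$. Therefore
\begin{equation}\label{Ddot}
\dot\Delta=\kappa\,\sM_0(0,\lambda)\cdot\Xi,\qquad\Delta^2-1=\kappa\,\sM_0\cdot\sM_0.
\end{equation}

Call $\lambda\in\mathbb C$ a \emph{double point} if $\sM_0(0,\lambda)=0$. At such a point, $\dot\sM_0=\pm\Xi$, $\dot\Delta=0$ and $\Delta\ddot\Delta=\kappa\,\Xi\cdot\Xi$. We say that $w\in H^1$ is \emph{nondegenerate} if every double point is real and is a simple zero of $\dot\Delta$.

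\begin{proposition}[Linear growth]\label{growth}
Let $\cK$ be a bounded subset of $H^1$ that is closed in $L^2$ and consists of nondegenerate functions. There is $C$ with the following property. If $w$ is a smooth solution of \eqref{1D} with $w(t)\in\cK$ for all $t\geq0$, then every $H^1$ solution of \eqref{lin} satisfies, for $t\geq0$ and $N\geq1$,
$$\|\zeta(t)\|_{L^2}\leq C(1+t)\|\zeta(0)\|_{L^2},\qquad\|P_N\zeta(t)\|_{L^2}\leq C(N+t)\|\zeta(0)\|_{H^{-1}}.$$
\end{proposition}

The next lemma supplies such sets $\cK$.

\begin{lemma}[The mass threshold]\label{fenchel}
If $\kappa=1$, or if $\kappa=-1$ and $\|w\|_{L^2}^2<2\pi^2$, then $w\in H^1$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\lambda$ be a double point, so that $F(\theta+2\pi)=\pm F(\theta)$. We must show that $\lambda$ is real and $\Xi\cdot\Xi\neq0$.

Let $\kappa=1$. A column $\psi$ of $F$ satisfies $(|\psi_1|^2-|\psi_2|^2)'=2\im\lambda\,|\psi|^2$, and periodicity forces $\im\lambda=0$. Then $F^{-1}\se F$ stays on one sheet of the hyperboloid $W\cdot W=-1$, so $\Xi\cdot\Xi<0$.

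Let $\kappa=-1$. Then $2\int|q|\leq\sqrt2\|w\|_{L^2}<2\pi$. We use Fenchel's theorem: a closed regular $C^2$ curve in $\R^3$ or in hyperbolic space $\mathbb H^3$ has total curvature at least $2\pi$. For $\mathbb H^3$ see \cite{Sz,BH}; the $C^2$ case follows from the smooth embedded case by approximation.

Suppose $\im\lambda\neq0$. Realize $\mathbb H^3$ as the positive Hermitian matrices of determinant one, with the metric induced by $-\det$. Consider the closed curve $G=F^*F$, and put $\sigma_3=i\se$ and $T=F^*\sigma_3F$. Then
$$G'=2\im\lambda\;T,\qquad T'=2\im\lambda\;G+F^*[\sigma_3,Q]F.$$
Here $T$ is a unit vector. The last term is tangent to $\mathbb H^3$ and has length $2|q|$. So the total curvature is $2\int|q|<2\pi$, a contradiction.

Hence $\lambda$ is real. The curve $\int_0^\theta F^{-1}\se F$ in the Euclidean space $\mathfrak g$ has unit speed, periodic tangent and curvature $|[\se,Q]|=2|q|$. It cannot close up, so $\Xi\neq0$.
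\end{proof}

We record some standard facts; see \cite{GK}. For $\|w\|_{H^1}\leq R$, an integration by parts in the Volterra equation for $F$ gives
\begin{equation}\label{asym}
\sM(0,\lambda)=e^{2\pi\lambda\se}+O_R\big(e^{2\pi|\im\lambda|}/|\lambda|\big),\qquad|\lambda|\geq1.
\end{equation}
By Cauchy's estimate and Rouch\'e's theorem, there is $N_0=N_0(R)$ such that $\dot\Delta$ has $2N_0+1$ zeros in the disc $\mathbb D=\{|\lambda|<N_0/2+1/4\}$. Its other zeros $\mu_n$, $|n|>N_0$, are real and simple, and $|\mu_n-n/2|\leq\min\{1/8,C/|n|\}$.

For real $\lambda$, put $B_\lambda=\sX(2\lambda^2+\kappa|q|^2,\,2\lambda q+iq')$. If $w$ is a smooth solution of \eqref{1D}, the equations
\begin{equation}\label{lax}
W'=[A_\lambda,W],\qquad\partial_tW=[B_\lambda,W]
\end{equation}
are compatible. The matrix $\sM_0$ solves both, and $\Delta$ does not depend on $t$. For $W=\sX(a,b)$, the first equation reads
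\begin{equation}\label{ab}
a'=2\kappa\im(\bar qb),\qquad b'=-2i\lambda b+2iqa,
\end{equation}
and it implies $W(0)\cdot\Xi=-\kappa\int_0^{2\pi}a$. Direct computation from \eqref{lax} gives
$$\cD b=2\kappa(2|q|^2b-q^2\bar b),\qquad\partial_ta=\big(4\lambda a-2\kappa\re(\bar qb)\big)',$$
and, for a second solution $\tilde W$ with parameter $\tilde\lambda$,
$$(W\cdot\tilde W)'=2(\lambda-\tilde\lambda)\im(b\bar{\tilde b}).$$
For $2\pi$-periodic solutions we conclude that
\begin{equation}\label{facts}
ib\text{ solves \eqref{lin}},\qquad W\cdot W\text{ and }\textstyle\int a\text{ are constant},\qquad\int b\bar{\tilde b}\in\R\text{ if }\lambda\neq\tilde\lambda.
\end{equation}

\subsection{A smoothing estimate}

\begin{lemma}\label{smooth}
Let $w$ be a smooth solution of \eqref{1D} with $\|w(t)\|_{H^1}\leq R$. If $\zeta_1,\zeta_2$ solve \eqref{lin} and $0\leq t_1-t_0\leq1$, then
$$\Big|\Big[\re\int\zeta_1\bar\zeta_2\,d\theta\Big]_{t_0}^{t_1}\Big|\lesssim_R\|\zeta_1(t_0)\|_{H^{-1}}\|\zeta_2(t_0)\|_{L^2}.$$
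\end{lemma}

\begin{proof}
Normalize both norms to one. The left side equals $4|\im\iint\bar q^2\zeta_1\zeta_2|$. The function $\phi=(1-\pt^2)^{-1}\zeta_1$ satisfies $\|\phi\|_{H^1}+\|\cD\phi\|_{H^1}\lesssim1$ on $[t_0,t_1]$, and
$$2\zeta_1\zeta_2=\cD(\phi\zeta_2)-2(\phi'\zeta_2)'+2\phi\zeta_2-\zeta_2\cD\phi-\phi\cD\zeta_2.$$
Multiply by $\bar q^2$ and integrate the first two terms by parts, using $\cD(q^2)=2q\cD q+2(q')^2$. Every resulting term is clearly bounded, except for
$$\iint|q'|^2|\phi||\zeta_2|+\iint|q||q'||\phi'||\zeta_2|\lesssim\|q'\|_{L^4_{t,\theta}}^2+\|q'\|_{L^4_{t,\theta}}\|\zeta_2\|_{L^4_{t,\theta}}.$$
Both $q'$ and $\zeta_2$ solve \eqref{lin} and are bounded in $L^2$. Zygmund's estimate $\|e^{it\pt^2}f\|_{L^4([0,1]\times\Sp)}\lesssim\|f\|_{L^2}$ \cite{Zyg} and Duhamel's formula therefore bound their $L^4$ norms.
\end{proof}

\subsection{Proof of Proposition \ref{growth}}
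Suppose that there are solutions $w^j$ whose best constants tend to infinity. After passing to a subsequence, $w^j(0)$ converges uniformly, and $\Delta^j$ converges locally uniformly to a discriminant $\Delta^\infty$. We show that the constants are bounded along this subsequence.

\smallskip\noindent\textbf{Step 1: a family of bounded solutions.}
Let $\mu_n$, $|n|>N_0$, be the zeros of $\dot\Delta^\infty$ outside $\mathbb D$. Label its real simple zeros in $\mathbb D$ by some of the indices $|n|\leq N_0$. Call all these indices \emph{critical}. To the remaining indices, called \emph{free}, assign distinct real points $\mu_n\in\mathbb D$ with $\dot\Delta^\infty(\mu_n)\neq0$. For large $j$, let $\mu_n^j$ be the real simple zero of $\dot\Delta^j$ near $\mu_n$ if $n$ is critical, and let $\mu_n^j=\mu_n$ if $n$ is free.

We choose periodic solutions $W_n=W_n^j=\sX(a_n,b_n)$ of \eqref{lax} for $w^j$, with $\lambda=\mu_n^j$. For free $n$, take $W_n=\sM_0$. For critical $n$, take $W_n\neq0$ with $\int a_n=0$. This is possible at $t=0$: if $\mu_n^j$ is not a double point, $\sM_0$ works by \eqref{Ddot}; otherwise every solution is periodic, and we take $W_n(0)$ orthogonal to $\Xi$. By \eqref{facts}, the condition persists in time.

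For critical $n$, the function $a_n(t,\cdot)$ vanishes at some point $\theta_0$. Hence $W_n\cdot W_n>0$, and we normalize $W_n\cdot W_n=1$. Then $|b_n(t,\theta_0)|=1$, and \eqref{ab} gives $|a_n|+|b_n|\lesssim1$. This bound also holds for free $n$.

For $|n|>N_0$, \eqref{ab} implies $a_n'=\kappa\re(\bar qb_n')/\mu_n^j$. Integrating by parts from $\theta_0$, we get $|a_n|\lesssim1/|n|$. By \eqref{ab} again, $|(e^{in\theta}b_n)'|\lesssim1/|n|$. Thus, for all $n$ and uniformly in $j$ and $t$,
\begin{equation}\label{bn}
b_n=c_ne^{-in\theta}(1+\varrho_n),\qquad|c_n|=1,\qquad\|\varrho_n\|_{H^1}\lesssim\langle n\rangle^{-1},
\end{equation}
where $c_n$ is independent of $\theta$.

\smallskip\noindent\textbf{Step 2: the $b_n$ form a uniform Riesz basis.}
Let $T^j(t)x=\sum x_nb_n^j(t)$ for complex sequences $x$, and let $k\in\{-1,0,1\}$. By \eqref{bn}, $\|e^{-in\theta}\varrho_n\|_{H^k}\lesssim\langle n\rangle^{k-1}$. So $T^j(t)\operatorname{diag}(\bar c_n):h^k\to H^k$ is a fixed isomorphism plus a Hilbert--Schmidt operator, and the Hilbert--Schmidt sum is dominated by $C\sum\langle n\rangle^{-2}$.

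We claim that, for large $j$, the operators $T^j(t)$ are invertible with inverses bounded uniformly in $j$ and $t\geq0$. If not, the claim fails along some times $t_j$. After passing to a subsequence, $w^j(t_j)\to\tilde w\in\cK$ uniformly. For each $n$ we may also assume that $c_n^j(t_j)$ converges and that $W_n^j(t_j)\to W_n$ in $C^1$. The operators $T^j(t_j)\operatorname{diag}(\bar c_n^j)$ then converge in norm. It suffices to show that the limit $Tx=\sum x_nb_n$ is invertible.

The operator $T$ is Fredholm of index zero for each $k$. So it is enough to prove injectivity for $k=1$, since the range is then dense for $k=0,-1$.

The discriminant of $\tilde w$ is $\Delta^\infty$. As $\tilde w$ is nondegenerate, each of its double points is some $\mu_n$ with $n$ critical. Each $W_n$ is a nonzero periodic solution of $W'=[A_{\mu_n},W]$ for $\tilde w$, and $W_n(0)\cdot\Xi(\mu_n)=0$ for critical $n$.

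Let $x\in h^1\subset\ell^1$ satisfy $Tx=0$. The Gram matrix of the $b_n$ is real by \eqref{facts}, so we may assume that $x$ is real. Then $\sum x_nW_n$ is diagonal. Put
$$Z(\theta,\lambda)=\sum_n\frac{x_nW_n(\theta)}{\lambda-\mu_n}.$$
We have $Z'=[A_\lambda,Z]-[\se,\sum x_nW_n]=[A_\lambda,Z]$. Since $Z$ is periodic, $Z(0,\lambda)$ commutes with $\sM_0(0,\lambda)$. Both are traceless $2\times2$ matrices, so
$$Z(0,\lambda)=f(\lambda)\sM_0(0,\lambda)$$
for a meromorphic function $f$.

The poles of $f$ lie among the $\mu_n$, and they are simple. This is clear where $\sM_0\neq0$. Near a double point $\mu_n$, write $f=(Z\cdot\Xi(\mu_n))/(\sM_0\cdot\Xi(\mu_n))$. The numerator is bounded because $W_n(0)\cdot\Xi(\mu_n)=0$. The denominator has a simple zero because $\Xi\cdot\Xi\neq0$ at $\mu_n$.

Let $D$ be obtained from $\dot\Delta^\infty$ by dividing out its $2N_0+1$ zeros in $\mathbb D$ and multiplying by $\prod_{|n|\leq N_0}(\lambda-\mu_n)$. Then $fD$ is entire. On the circles $|\lambda|=l/2+1/4$ with $l$ a large integer, \eqref{asym} gives $|D|\lesssim e^{2\pi|\im\lambda|}\lesssim|\sM_0|$. By dominated convergence, $Z\to0$ uniformly on these circles as $l\to\infty$. The maximum principle gives $f=0$. Hence $Z(0,\cdot)=0$ and $x=0$, which proves the claim.

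\smallskip\noindent\textbf{Step 3: growth of the coordinates.}
Fix a large $j$, and write $\zeta(t)=iT(t)(\xi(t)+i\eta(t))$ with real sequences $\xi,\eta$. By Step 2 and duality, the real Gram matrix $G=T^*T$ and its inverse are uniformly bounded on each $h^k$.

Since $ib_n$ solves \eqref{lin}, the quantity $\im\int\zeta\,\overline{ib_n}=(G\eta)_n$ is constant. Therefore
$$\|\eta(t)\|_{h^k}\lesssim\|\zeta(0)\|_{H^k}.$$

Let $0\leq t_1-t_0\leq1$, and let $x$ be real and finitely supported. The functions $\zeta_1=\zeta-iT(t)\xi(t_0)$ and $\zeta_2=iT(t)x$ solve \eqref{lin}. They satisfy
$$\zeta_1(t_0)=-T(t_0)\eta(t_0),\qquad\re\int\zeta_1\bar\zeta_2=\big\langle G(t)(\xi(t)-\xi(t_0)),x\big\rangle_{\ell^2}.$$
Lemma \ref{smooth} gives $\|\xi(t_1)-\xi(t_0)\|_{\ell^2}\lesssim\|\zeta(0)\|_{H^{-1}}$. Summing over unit intervals, we obtain
$$\zeta(t)=iT(t)\big(\xi(0)+i\eta(t)\big)+O_{L^2}\big((1+t)\|\zeta(0)\|_{H^{-1}}\big).$$
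The first term is $O_{H^k}(\|\zeta(0)\|_{H^k})$ for $k=0$ and $k=-1$. Both estimates follow with a constant independent of $j$, a contradiction. \qed

\section{Strong dimension reduction: Proof of Theorem \ref{upper}}\label{s5}

\subsection{Bounded times}
Part $(i)$ follows from Corollary \ref{step} with $t_0=0$, because $|\ell-1|\lesssim\ep$ and $S_t$ is Lipschitz in $L^2$ with constant $Ce^{Ct}$.

For $(iv)$, let $\omega_j\to\infty$ and $t_j\to t$ in $[0,T]$. By $(i)$, $p(t_j)\to S_tw_0$ in $L^2$. Both energies are conserved, so Lemma \ref{energy} gives convergence in $H^1$. As the sequences are arbitrary, the convergence is uniform on $[0,T]$.

\subsection{Long times}
Let $R$ be a sufficiently large bound for the $H^1$ norms of all orbits used below. We construct a conserved functional $J$, Lipschitz in $L^2$ on bounded sets, and a constant $c_1>0$ such that $J(p(0))\leq c_1/2$ and
$$\cK=\{w:\|w\|_{H^1}\leq R,\ J(w)\leq2c_1\}$$
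consists of nondegenerate functions. In case $(ii)$, take $J(w)=(\|w\|_{L^2}-\sqrt m)_+$ and use Lemma \ref{fenchel}.

In case $(iii)$, let $w_*$ be such that every multiple zero of $\Delta_{w_*}^2-1$ is real and of order two. These are the standard potentials of \cite{KLT}; they form an open dense subset of $H^1$ by \cite[Theorem 1.4]{KLT}. Take $J(w)=\max_{|\lambda|\leq1}|\Delta_w-\Delta_{w_*}|$.

Suppose that no $c_1$ works. Then there are degenerate $w^j$ with $\|w^j\|_{H^1}\leq R$ and $J(w^j)\to0$. By Vitali's theorem, $\Delta_{w^j}\to\Delta_{w_*}$ locally uniformly. An offending double point $\lambda_j$ is a non-real or multiple zero of $\dot\Delta_{w^j}$, so it lies in $\mathbb D$. A limit point $\lambda$ of the $\lambda_j$ is a multiple zero of $\Delta_{w_*}^2-1$, hence a real simple zero of $\dot\Delta_{w_*}$. For large $j$, $\dot\Delta_{w^j}$ then has exactly one zero near $\lambda$, and it is real and simple. This is a contradiction. With $c_1$ fixed, we choose $c_*$ so small that $J(p(0))\leq c_1/2$.

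Now let $c>0$ be small. For $t\geq c/\ep$, \eqref{main} is trivial because $e_\omega\leq2\sqrt m$. For $t\leq c/\ep$, choose $0=t_0<\dots<t_K=t$ with steps at most one and $K\leq1+t$. Put
$$w_k=\ell p(t_k),\qquad\hat w_k=S_{t_k-t_{k-1}}w_{k-1}.$$
By Corollary \ref{step}, $\|w_k-\hat w_k\|_{H^{-1}}\lesssim\ep^2$ and $\|w_k-\hat w_k\|_{L^2}\lesssim\ep$. Hence $J(w_k)\leq c_1/2+C(k+1)\ep\leq c_1$.

The segment from $\hat w_k$ to $w_k$ therefore lies in $\{J<2c_1\}$, as do its high Fourier truncations. Their orbits lie in $\cK$. We integrate Proposition \ref{growth} along the truncated segments and pass to the limit. This gives
$$\|P_N(S_{t-t_k}w_k-S_{t-t_k}\hat w_k)\|_{L^2}\lesssim(N+t)\ep^2.$$
The sum over $k$ telescopes, and the high frequencies are controlled by the $H^1$ bounds. Thus
$$\|\ell p(t)-S_t(\ell p(0))\|_{L^2}\lesssim(1+t)(N+t)\ep^2+N^{-1}.$$
With $N=\ep^{-1}(1+t)^{-1/2}$, the right side is $O(\ep\sqrt{1+t}+\ep^2t^2)$.

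Finally, the first estimate of Proposition \ref{growth}, along the segment from $p(0)$ to $\ell p(0)$, gives $\|S_t(\ell p(0))-S_tp(0)\|_{L^2}\lesssim(1+t)|\ell-1|$. Since $|\ell-1|\lesssim|g-\frac1{2\pi}|\lesssim\ep$, \eqref{main} follows. \qed

\section{Optimality: Proof of Theorem \ref{lower}}\label{s6}

All initial data in this section satisfy $\|\cA^{1/2}v(0)\|\lesssim\ep$, so \textbf{(H3)} holds.

\subsection{The dispersive error}
Let $n$ be a positive integer such that $\xi=\ep n$ is bounded. Take $v(0)=ae^{in\theta}\Psi$ with $a=c_0/n$. The solution is admissible if $c_0$ is small, and $a\gtrsim\ep$.

Let $h_3$ be the corrector of $\tau h_1$, and put $\psi=\Psi-\ep\xi^2h_1+\ep^2\xi^4h_3$. Lemma \ref{corrector} gives
$$(\ep^{-2}\cA+\ep n^2\tau)\psi=\mu\psi+O(\ep),\qquad\mu=\alpha\xi^2-\gamma\xi^4.$$
Since $\|v\|\lesssim a$, \eqref{rbounds} shows that $\|v\|_{L^6(\sigma)}^3\lesssim\|p\|_{L^2}^2\|p\|_{H^1}+\ep^2\lesssim a^2$. By \eqref{tested}, the $n$-th Fourier coefficient $\varphi$ of $(v,\psi)$ satisfies
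$$i\partial_t\varphi=(n^2+\mu)\varphi+O(a^2).$$
It differs from the $n$-th coefficient of $p$ by $O(\ep a)$. On the other hand, $S_tp(0)$ is a plane wave of frequency $n^2+O(a^2)$. Therefore
\begin{equation}\label{disp}
e_\omega(t)\geq a\big(|e^{-i\mu t}-1|-Ca(1+t)\big).
\end{equation}

By Lemma \ref{const}, we can take $\xi\sim1$ so large that $|\mu|\geq\pi$. With $t=\pi/|\mu|$ we get
\begin{equation}\label{low1}
\mathfrak e_\omega(1)\gtrsim\ep.
\end{equation}
For the harmonic ring, $\xi^2\leq\mu\leq2\xi^2$ when $\xi$ is small. Take $n=\lceil\xi_0/(\ep\sqrt T)\rceil$ with a small fixed $\xi_0$. Then $\xi_0^2\leq\mu T\leq\pi$ and $a\sim\ep\sqrt T$. For a small $c_2>0$, \eqref{disp} yields
\begin{equation}\label{low2}
\mathfrak e_\omega(T)\gtrsim\ep\sqrt T\qquad\text{for }1\leq T\leq c_2\ep^{-2/3}.
\end{equation}

\subsection{The quintic resonance}
We use Birkhoff coordinates near zero. See \cite{GK} for $\kappa=1$, and \cite[Theorem 1.1]{KLTZ} and \cite[Section 2]{KT} for $\kappa=-1$. They form a real analytic symplectic diffeomorphism $w\mapsto(\sz_n)$ between neighborhoods of zero in $L^2$ and $\ell^2$, which restricts to an analytic diffeomorphism from $H^1$ to $h^1$. We normalize them so that $\sz_n=\hat w(n)+O(\|w\|^2_{L^2})$, where $w=\sum\hat w(n)e^{in\theta}$. The energy is an analytic function of the $|\sz_n|^2$, and $S_t$ acts by $\sz_n\mapsto e^{-it\nu_n}\sz_n$. The quartic normal form (see \cite{GK,KP}) gives
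$$\nu_n=n^2+\frac\kappa{2\pi}\Big(2\sum_k|\sz_k|^2-|\sz_n|^2\Big)+O(\|w\|_{H^1}^4).$$

\smallskip\noindent\textbf{Step 1: a resonant torus.}
Let $\mathcal J=\{\pm1,\pm2\}$ and $(l_{-2},l_{-1},l_1,l_2)=(1,-2,2,-1)$. The integer vectors on $\mathcal J$ orthogonal to $1$, $n$ and $n^2$ are exactly the multiples of $l$. Define
$$\Theta=\sz_{-2}\,\bar\sz_{-1}^2\,\sz_1^2\,\bar\sz_2,\qquad\Omega=\sum l_n\nu_n=-\frac\kappa{2\pi}\sum l_n|\hat w(n)|^2+O(\|w\|_{H^1}^3).$$
Then $\Theta(S_tw)=e^{-it\Omega(w)}\Theta(w)$. For small $a>0$, the intermediate value theorem provides $a_n=a+O(a^2)$ such that $\Omega=0$ on the torus
$$\cT=\{|\sz_n|=a_n\text{ for }n\in\mathcal J,\quad\sz_n=0\text{ for }n\notin\mathcal J\}.$$

Put $\mathcal F(w)=D\Omega(w)[i|w|^4w]$. For $w\in\cT$ and $0\leq t\leq2\pi$, we have
$$\mathcal F(w)=\frac\kappa\pi\sum l_n\im\big(\overline{\hat w(n)}\,\widehat{|w|^4w}(n)\big)+O(a^7),\qquad S_tw=\sum\sz_ne^{in\theta-in^2t}+O_{H^1}(a^2).$$
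Along this linear flow, the time average of $\frac1{2\pi}\int|w|^6$ is $9(\Theta+\bar\Theta)$ plus a function of the $|\sz_n|^2$. Also, $\widehat{|w|^4w}(n)$ is one third of the derivative of $\frac1{2\pi}\int|w|^6$ with respect to $\overline{\hat w(n)}$. Since $\sum l_n^2=10$, we obtain
\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}\mathcal F(S_tw)\,dt=-\frac{30\kappa}\pi\im\Theta(w)+O(a^7).
\end{equation}
Choose $w_*\in\cT$ with $\im\Theta(w_*)=-\kappa|\Theta(w_*)|$, and put $\vartheta(w)=\arg(\Theta(w)/\Theta(w_*))$. Fix $a$ so small that $\|w_*\|_{L^2}^2<m$, $E_\infty[w_*]<E$, and \eqref{avg} is at least $a^6$ for all $w\in\cT$ with $|\vartheta(w)|\leq1$.

Let $\mathcal N=\sum_{n\in\mathcal J}(|\sz_n|^2-a_n^2)^2+\sum_{n\notin\mathcal J}|\sz_n|^2$. This is a conserved quantity that vanishes exactly on $\cT$. On a small $H^1$-neighborhood $\mathcal O$ of $\cT$, the differentials of $\mathcal N$, $\Theta$ and $\Omega$ are uniformly bounded on $H^{-1}$. Indeed, $D\sz$ is symplectic and its inverse is bounded from $h^1$ to $H^1$, so $D\sz$ is bounded from $H^{-1}$ to $h^{-1}$ by duality. This covers $\mathcal N$ and $\Theta$. For $\Omega$, use $e^{-i\Omega}=(\Theta\circ S_1)/\Theta$.

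\smallskip\noindent\textbf{Step 2: the solution stays near the torus.}
Let $\varsigma=1+\alpha\ep^2$ and $\ell_1=(2\pi g/\varsigma)^{1/2}$. Take $v(0)=\ell_1^{-1}w_*\Psi$. The solution is admissible, and its energy tends to the constant value of $E_\infty$ on $\cT$. By Proposition \ref{nf}, $Y(t)=\ell_1\tilde p(t/\varsigma)$ satisfies
\begin{equation}\label{Yeq}
\partial_tY=i\pt^2Y-\tfrac{i\kappa}{2\pi}|Y|^2Y+3i\beta\ep^2|Y|^4Y+O_{H^{-1}}\big(\ep^2d(t/\varsigma)\big).
\end{equation}
Moreover, $Y(0)=w_*+O_{H^{-1}}(\ep^2)$ and $Y(0)\to w_*$ in $H^1$. Since $Y$ is a trigonometric polynomial, the chain rule applies to the functionals above.

As long as $Y$ stays in $\mathcal O$ and $t\leq1/\ep$, we have $|\frac d{dt}\mathcal N(Y)|\lesssim\ep^2$, and so $\mathcal N(Y)\lesssim\ep$. The $L^2$-distance from $p(t/\varsigma)$ to $\cT$ then tends to zero. By Lemma \ref{energy},
$$\operatorname{dist}_{H^1}(Y(t),\cT)+d(t/\varsigma)\to0\quad\text{uniformly in }t.$$
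By continuity, $Y$ stays in $\mathcal O$ on all of $[0,1/\ep]$, and this convergence holds there.

\smallskip\noindent\textbf{Step 3: the resonant phase accelerates.}
Write $\vartheta(t)$ and $\Omega(t)$ for the values at $Y(t)$. Both are $O(\ep^2)$ at $t=0$. By \eqref{Yeq},
$$\partial_t\Omega=3\beta\ep^2\big(\mathcal F(Y)+o(1)\big),\qquad\partial_t\vartheta=-\Omega+O(\ep^2).$$
So $|\vartheta|\leq1/2$ on $[0,c_3/\ep]$ for some $c_3\in(0,1/2)$.

On each subinterval of length $2\pi$, Gronwall's lemma in $H^{-1}$ shows that $Y$ is $o(1)$-close to an orbit in $\cT$ with $|\vartheta|\leq1$. By Step 2 and the compactness of $\cT$, this closeness also holds in $H^1$. By \eqref{avg}, $\Omega$ increases by at least $c\ep^2$ on such a subinterval. Hence, for a constant $T_0$ and for $T_0\leq T\leq c_3/(2\ep)$,
$$-2\leq\vartheta(2T)-2\vartheta(T)+\vartheta(0)=-\int_0^T\big(\Omega(t+T)-\Omega(t)\big)dt+O(\ep^2T)\leq-c\ep^2T^2.$$

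Along any solution of \eqref{1D} near $\cT$, the phase $\vartheta$ is affine in time modulo $2\pi$, so its second differences vanish. Also, $\vartheta$ is Lipschitz in $L^2$ near $\cT$ as a circle-valued function, and $Y(t)-p(t/\varsigma)=O_{L^2}(\ep)$. Thus, for every $w_0\in H^1$,
\begin{equation}\label{low3}
\max_{t\in\{0,\,T/\varsigma,\,2T/\varsigma\}}\|p(t)-S_tw_0\|_{L^2}\geq c\ep^2T^2-C\ep.
\end{equation}

Since $\mathfrak e_\omega$ is nondecreasing, \eqref{low1} and \eqref{low3} prove the first claim of part $(i)$. The second claim is \eqref{low3} with $T=c_3/(2\ep)$.

In part $(ii)$, the upper bound follows from \eqref{main} and Lemma \ref{const}. The lower bound follows from $(i)$ and \eqref{low2}, because $\ep\sqrt T\lesssim\ep^2T^2$ for $T\geq c_2\ep^{-2/3}$.

\subsection{Masses above the threshold}
Let $\kappa=-1$ and $m>2\pi^2$. Fix $a>0$ with $\pi<a^2<2\pi$ and $2\pi a^2<m$. Writing $w=e^{ia^2t/2\pi}(a+\zeta)$ in \eqref{1D} gives
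$$\cD\zeta=-\tfrac{a^2}{2\pi}(\zeta+\bar\zeta)+O_{H^1}(\|\zeta\|_{H^1}^2)$$
for small $\zeta$. By Fourier series, the linear group has norm $O(e^{\nu t})$ on $H^1$, where $\nu=(a^2/\pi-1)^{1/2}$. The function $e^{\nu t}\zeta_+$, with $\zeta_+=(1+i\nu)\cos\theta$, solves the linear equation.

Suppose that $\zeta(0)=b(\zeta_++o(1))$ in $H^1$ as $b\downarrow0$. Duhamel's formula and a continuity argument give
$$\|\zeta(t)-be^{\nu t}\zeta_+\|_{H^1}\leq be^{\nu t}\big(o(1)+Cbe^{\nu t}\big)$$
as long as $be^{\nu t}$ is small. Thus $\|\zeta(t_*)\|_{L^2}\geq c$ at some time $t_*\lesssim\log(1/b)$.

We now use the exact dipole symmetry of a harmonic potential, which goes back to Kohn \cite{Kohn}. If $u$ solves \eqref{NLS}, then so does
$$u^\sharp(t,y,z)=e^{ik_0(z-z_0/2)}u(t,y,z-z_0),\qquad z_0=-\ep^2\cos2\omega t,\quad k_0=\ep^2\sin2\omega t.$$
Take $v(0)=(a+c_0\ep z\zeta_+)\Psi$ with a small fixed $c_0>0$. Both $u$ and $u^\sharp$ have mass $2\pi a^2+o(1)$ and energy $-a^4/4+O(c_0^2)+o(1)$, so both are admissible. By \eqref{apriori}, $zu$ and $\partial_zu$ are bounded in $L^2(\R^3)$. Hence the two profiles satisfy $\sup_t\|p^\sharp(t)-p(t)\|_{L^2}\lesssim\ep^2$.

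A Gaussian integral in $z$ gives
$$p(0)=a,\qquad p^\sharp(0)=e^{-\ep^4/4}\big(a+\tfrac{c_0}2\ep^3\zeta_+\big).$$
Applying the instability estimate with $b=c_0\ep^3/2$, we find $t_*\lesssim\log\omega$ such that $\|S_{t_*}p^\sharp(0)-S_{t_*}p(0)\|_{L^2}\geq c$. So $e_\omega(t_*)\geq c/3$ for one of the two solutions. This proves part $(iii)$. \qed

\begin{thebibliography}{99}

\bibitem{BCM} N. Ben Abdallah, F. Castella and F. M\'ehats, \emph{Time averaging for the strongly confined nonlinear Schr\"odinger equation, using almost-periodicity}, J. Differential Equations 245 (2008), 154--200.

\bibitem{BMSW} N. Ben Abdallah, F. M\'ehats, C. Schmeiser and R. Weish\"aupl, \emph{The nonlinear Schr\"odinger equation with a strongly anisotropic harmonic potential}, SIAM J. Math. Anal. 37 (2005), 189--199.

\bibitem{BH} F. Brickell and C. C. Hsiung, \emph{The total absolute curvature of closed curves in Riemannian manifolds}, J. Differential Geom. 9 (1974), 177--193.

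\bibitem{Choi} B. Choi, \emph{Long-time continuum limits for twisted Schr\"odinger lattices}, arXiv:2609.34081.

\bibitem{FW} Y. Feng and Y. Wu, \emph{Temporal error growth of Strang splitting method for the periodic cubic NLS}, arXiv:2609.15912.

\bibitem{GK} B. Gr\'ebert and T. Kappeler, \emph{The Defocusing NLS Equation and Its Normal Form}, European Mathematical Society, 2014.

\bibitem{GT} B. Gr\'ebert and L. Thomann, \emph{Resonant dynamics for the quintic nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 455--477.

\bibitem{GS} P. G. Grinevich and M. U. Schmidt, \emph{Closed curves in $\R^3$: a characterization in terms of curvature and torsion, the Hasimoto map and periodic solutions of the filament equation}, preprint, 1997.

\bibitem{HJ} Y. Hong and S. Jin, \emph{On the nonlinear Schr\"odinger equation with a toroidal trap in the strong confinement regime}, arXiv:2204.12328.

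\bibitem{KLT} T. Kappeler, P. Lohrmann and P. Topalov, \emph{Generic non-selfadjoint Zakharov--Shabat operators}, arXiv:1204.5200.

\bibitem{KLTZ} T. Kappeler, P. Lohrmann, P. Topalov and N. T. Zung, \emph{Birkhoff coordinates for the focusing NLS equation}, Comm. Math. Phys. 285 (2009), 1087--1107.

\bibitem{KT} T. Kappeler and P. Topalov, \emph{Arnold--Liouville theorem for integrable PDEs: a case study of the focusing NLS equation}, arXiv:2002.11638.

\bibitem{Kaup} D. J. Kaup, \emph{Closure of the squared Zakharov--Shabat eigenstates}, J. Math. Anal. Appl. 54 (1976), 849--864.

\bibitem{Kohn} W. Kohn, \emph{Cyclotron resonance and de Haas--van Alphen oscillations of an interacting electron gas}, Phys. Rev. 123 (1961), 1242--1244.

\bibitem{KP} S. Kuksin and J. P\"oschel, \emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. 143 (1996), 149--179.

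\bibitem{MR} F. M\'ehats and N. Raymond, \emph{Strong confinement limit for the nonlinear Schr\"odinger equation constrained on a curve}, arXiv:1412.1049.

\bibitem{Mur} A. Muryshev, G. V. Shlyapnikov, W. Ertmer, K. Sengstock and M. Lewenstein, \emph{Dynamics of dark solitons in elongated Bose--Einstein condensates}, Phys. Rev. Lett. 89 (2002), 110401.

\bibitem{Sz} J. Szenthe, \emph{On the total curvature of closed curves in Riemannian manifolds}, Publ. Math. Debrecen 15 (1968), 99--105.

\bibitem{Zyg} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
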